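\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\link}{\operatorname{link}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\tH}{\widetilde H}
\newcommand{\tC}{\widetilde C}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the $g$-theorem for torus actions of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the cohomology of a \emph{torus manifold} is generated in degree two, then
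its even Betti numbers do not decrease up to the middle dimension, by the
$g$-theorem for homology spheres. We study what happens when the torus loses
one dimension, that is, for actions of $T^{n-1}$ on $2n$-manifolds, assuming
that the fixed point set consists of surfaces. We show that the cohomology is
generated in degree two if and only if the action is locally standard and the
orbit space is the exterior of a \emph{doubly Cohen--Macaulay} complex of
codimension three in a homology sphere. The equivariant cohomology is then the
trivial extension of the face ring by its canonical module. For these
manifolds the differences $b_{2i}-b_{2i-2}$, $2\le i\le n/2$, turn out to be
arbitrary integers; in particular, one may have $b_4<b_2$ for every $n\ge4$.
The $g$-theorem nevertheless survives in a multiplicative form:
$b_{2i}/b_{2i-2}\ge1-3/(\lceil n/2\rceil-i+3)$ for $i<n/2$. In the middle
degree there is no positive lower bound for this ratio.
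\end{abstract}

\maketitle

\section{Introduction}

The Betti numbers $b_{2i}$ of a non-singular projective toric variety of
complex dimension $n$ satisfy
\begin{equation}\label{unimodal}
  b_0\le b_2\le\dots\le b_{2\lfloor n/2\rfloor},
\end{equation}
and their successive differences form the Hilbert function of an algebra
generated by linear forms. This consequence of the hard Lefschetz theorem,
extended to toric orbifolds, is Stanley's half of the
\emph{$g$-theorem}~\cite{stan80}. Its conclusion is now known to require
neither convexity nor a complex structure. Extending the work of Davis and
Januszkiewicz~\cite{da-ja91}, Masuda and Panov~\cite{ma-pa06} studied
\emph{torus manifolds}, the closed orientable $2n$-manifolds with an effective
$T^n$-action having a fixed point. They proved that the integral cohomology
is generated in degree two exactly when the action is locally standard and the
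orbit space is a homology polytope. The Betti numbers then form the $h$-vector
of a simplicial complex which is Gorenstein* over~$\Z$. The $g$-theorem for
such complexes, an open problem at the time, has since been established
\cite{adip18,pa-pe20,a-p-p21,ka-xi23}. So~\eqref{unimodal} holds for every
torus manifold with cohomology generated in degree two.

It is natural to ask how much symmetry this phenomenon needs. The next case is
that of \emph{complexity one}, where $T=T^{n-1}$ acts effectively on a
$2n$-manifold~$M$. Each component of the fixed point set is then a point or a
surface. Actions with isolated fixed points have been studied in
\cite{ay-ch21,ay-ma25,a-m-s22}. Here we treat the opposite case: we call $M$ a
\emph{$T$-manifold with fixed surfaces} if $M^T$ is non-empty and has no
isolated points. The simplest example is the product of a torus manifold
with~$S^2$.

If such an action is locally standard, the orbit space $Q$ is an
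$(n+1)$-dimensional manifold with corners, whereas the nerve $K$ of its facets
has dimension $n-2$. By joining every simplex of $K$ with the corresponding
face of $Q$ we obtain an $(n+1)$-dimensional simplicial complex $\Delta$,
the \emph{completed orbit space}. It contains $K$ with codimension three, and
$Q$ plays the role of the exterior of~$K$. Our first result
(Theorem~\ref{structure}) is the counterpart of the theorem of Masuda and
Panov.

\begin{mainthm}\label{A}
The integral cohomology of a $T$-manifold $M$ with fixed surfaces is generated
in degree two if and only if $M$ is locally standard, $K$ is doubly
Cohen--Macaulay and $\Delta$ is Gorenstein*. In this case
$b_{2i}(M)=h_i(K)+h_{n-i}(K)$.
\end{mainthm}

We also identify the equivariant cohomology with coefficients in a field: it
is the trivial extension of the face ring of $K$ by its canonical module.
Trivial extensions were the source of Stanley's non-unimodal Gorenstein
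sequence $(1,13,12,13,1)$~\cite{stan78}, and algebras of this kind have been
attached to simplicial complexes in~\cite{go-za16,da-ve21}. Their appearance
here suggests that the $g$-theorem may break down in complexity one. We show
that it does so completely (Theorem~\ref{arbitrary}).

\begin{mainthm}\label{B}
Let $n\ge4$, and let $g_2,\dots,g_{\lfloor n/2\rfloor}$ be arbitrary integers.
There is a closed smooth $2n$-manifold with an effective action of $T^{n-1}$
with fixed surfaces, whose integral cohomology is generated in degree two and
whose Betti numbers satisfy
\[
  b_{2i}-b_{2i-2}=g_i\qquad\text{for }2\le i\le n/2.
\]
\end{mainthm}

Thus even the inequality $b_2\le b_4$, which corresponds to the classical
lower bound theorem, fails in every even dimension from eight on. The Betti
numbers are not free, however. Although $M$ may have no Lefschetz class, the
face ring of the sphere $\Delta$ has a Lefschetz element in characteristic
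two, and this restricts the subcomplex~$K$. The result is a multiplicative
substitute for~\eqref{unimodal} (Theorem~\ref{inequality} and
Proposition~\ref{middle}).

\begin{mainthm}\label{C}
If the integral cohomology of a $2n$-dimensional $T$-manifold with fixed
surfaces is generated in degree two, then
\[
  b_{2i}\ge\Bigl(1-\frac3{\lceil n/2\rceil-i+3}\Bigr)\,b_{2i-2}
  \qquad\text{for }1\le i<n/2.
\]
No such bound exists for $i=n/2$: for every even $n\ge4$ there are manifolds
of this kind with $b_{n-2}\to\infty$ and
$b_n=O\bigl(b_{n-2}^{\,n/(n+2)}\bigr)$. The exponent is the smallest possible.
\end{mainthm}

These results fall short of a full list of the Betti vectors in complexity
one. We do not know the best constants in Theorem~\ref{C}, nor whether a
similar inequality holds in the presence of isolated fixed points.

In Section~\ref{preli} we prove local standardness, and in
Section~\ref{algebra} we collect the commutative algebra that we need. The
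completed orbit space is introduced in Section~\ref{completed}, and
Theorem~\ref{A} is proved in Section~\ref{cohomology}.
Section~\ref{construction} constructs manifolds with a prescribed nerve; in
dimension eight it identifies all possible nerves. Theorems~\ref{B}
and~\ref{C} are proved in Section~\ref{betti}.

\section{Preliminaries}\label{preli}

Throughout, $n\ge3$, $r=n-1$ and $T=(S^1)^r$. By $M$ we denote a closed
connected orientable smooth $2n$-manifold with an effective smooth $T$-action,
and we assume that $M^T$ is non-empty and has no isolated points. Cohomology
has integer coefficients unless a field $\kk$ is indicated, and
$H^*_T(M)=H^*(ET\times_TM)$.

The tangent representation at a fixed point is faithful and has a non-zero
trivial summand. It is therefore isomorphic to $\C^r\oplus\R^2$, where the
weights of $\C^r$ form a basis of the character lattice. In particular, $M^T$
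is a union of closed orientable surfaces. We call $M$ \emph{locally standard}
if it is covered by invariant open sets, each equivariantly diffeomorphic to
an open subset of such a representation.

The following is an adaptation of~\cite[Theorem~4.1]{ma-pa06}.

\begin{lemma}\label{standard}
If $H^{odd}(M)=0$, then $M$ is locally standard and the components of $M^T$
are $2$-spheres.
\end{lemma}
\begin{proof}
By~\cite[Lemma~2.2]{ma-pa06}, each component of the fixed set of a subtorus
has vanishing odd-degree cohomology and contains a $T$-fixed point. This gives
the second assertion.

Suppose that $G\subseteq T$ is a closed subgroup and that a component $Y$ of
$M^G$ contains a $T$-fixed point~$y$. The tangent space of $Y$ at $y$ is a
coordinate subspace of $\C^r\oplus\R^2$. Hence the subgroup fixing $Y$
pointwise is a coordinate subtorus; in particular, it is connected.

Let $H$ be the isotropy group of a point $x$, let $H^0$ be its identity
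component, and let $X$ be the component of $M^{H^0}$ through~$x$. If
$H\ne H^0$, choose $H^0\subset G\subseteq H$ with $G/H^0$ of prime order~$p$,
and let $Y$ be the component of $X^G$ through~$x$. The group $G/H^0$ acts
trivially on $H^*(X)$, and $H^{odd}(X)=0$, so $H^{odd}(Y;\Z/p)=0$
by~\cite[Theorem~VII.2.2]{bred72}. Then $\chi(Y^T)=\chi(Y)>0$. By the previous
paragraph the subgroup fixing $Y$ pointwise is connected. As it lies between
$G$ and $H$, this is a contradiction.

Thus $H=H^0$ is the subgroup fixing $X$ pointwise. It is a coordinate subtorus
for the representation at any $y\in X^T$, and the tangent $H$-representations
at $x$ and $y$ are isomorphic. The slice theorem finishes the proof.
\end{proof}

Assume that $M$ is locally standard, and let $\pi\colon M\to Q=M/T$ be the
projection. Then $Q$ is a compact orientable $(n+1)$-manifold with corners.
Let $M_1,\dots,M_m$ be the \emph{characteristic submanifolds}, that is, the
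codimension-two components of the fixed sets of circle subgroups, and set
$Q_i=\pi(M_i)$. A point of a codimension-$k$ open face of $Q$ lies in exactly
$k$ of the \emph{facets}~$Q_i$. For $\sigma\subseteq[m]=\{1,\dots,m\}$ we put
\[
  Q_\sigma=\bigcap_{i\in\sigma}Q_i,\qquad Q_\varnothing=Q,\qquad
  M_\sigma=\pi^{-1}(Q_\sigma).
\]
The \emph{nerve} of $Q$ is the simplicial complex
$K=\{\sigma\colon Q_\sigma\ne\varnothing\}$. For $\sigma\in K$ the space
$Q_\sigma$ is a possibly disconnected manifold of dimension $n+1-|\sigma|$
with boundary $\bigcup_{i\notin\sigma}Q_{\sigma\cup i}$. We have
$\dim K=r-1$, and the $M_\sigma$ with $|\sigma|=r$ make up~$M^T$.

\section{Face rings and squarefree modules}\label{algebra}

Let $\kk$ be a field and $S=\kk[v_1,\dots,v_m]$. In purely algebraic
statements we give the $v_i$ degree one; in cohomology they have degree two.
Write $v_\sigma=\prod_{i\in\sigma}v_i$ and
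$\kk[\sigma]=\kk[v_i\colon i\in\sigma]$.

A family of finite-dimensional vector spaces $N_\sigma$,
$\sigma\subseteq[m]$, with compatible linear maps $N_\sigma\to N_\rho$ for
$\sigma\subseteq\rho$ defines a \emph{squarefree $S$-module}~\cite{yana00}
\[
  N=\bigoplus_\sigma N_\sigma\otimes v_\sigma\kk[\sigma].
\]
Its Krull dimension is the largest $|\sigma|$ with $N_\sigma\ne0$. Let
$C_\sigma(N)$ be the cochain complex with
\[
  C^i_\sigma(N)=\bigoplus_{\rho\supseteq\sigma,\ |\rho|=i}N_\rho
\]
and the usual alternating differential. The \v Cech complex calculation which
proves Hochster's formula~\cite[\S5.3]{br-he98} applies to $N$ unchanged. It
shows that the $i$-th local cohomology of $N$ is concentrated in multidegrees
$a\le0$, where it equals $H^i(C_\sigma(N))$ with $\sigma$ the support of~$a$.
This gives the following criterion.

\begin{lemma}\label{hochster}
A squarefree module $N$ of dimension $r$ is Cohen--Macaulay if and only if
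$H^i(C_\sigma(N))=0$ for all $\sigma$ and all $i\ne r$.
\end{lemma}

Let $K$ be a simplicial complex of dimension $r-1$ on $[m]$. Its \emph{face
ring} $\kk[K]$ is the squarefree module with components $\kk$ for
$\sigma\in K$ and zero otherwise. Its Hilbert series is $h_K(t)/(1-t)^r$,
where $h_K(t)=\sum_{i=0}^rh_i(K)t^i$; we set $h_i(K)=0$ for all other~$i$. If
$K$ is Cohen--Macaulay over $\kk$, then by~\cite{grab84} the \emph{canonical
module} $\omega_K$ of $\kk[K]$ is the squarefree module with
\[
  (\omega_K)_\sigma=\tH_{r-1-|\sigma|}(\link_K\sigma;\kk).
\]
We regard an element of this space as a chain on the $(r-1)$-simplices
containing $\sigma$ whose boundary involves no simplex containing~$\sigma$.
The structure maps are the coordinate projections. The module $\omega_K$ is
Cohen--Macaulay of dimension $r$, with Hilbert series $t^rh_K(1/t)/(1-t)^r$.
By local duality its top local cohomology is the graded dual of $\kk[K]$, so
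\begin{equation}\label{duality}
  H^r(C_\sigma(\omega_K))\cong\kk\qquad\text{for }\sigma\in K.
\end{equation}

A Cohen--Macaulay complex is \emph{doubly Cohen--Macaulay} if deleting any one
vertex leaves a Cohen--Macaulay complex of the same dimension. By a theorem of
Baclawski, this holds if and only if $\omega_K$ is generated in degree zero,
see~\cite{bacl82} and~\cite[\S III.3]{stan96}. A complex $\Delta$ is
\emph{Gorenstein*} if the link of every face $\sigma$, including the empty
one, has the homology of a sphere of dimension $\dim\Delta-|\sigma|$. When no
field is mentioned, these properties are required over every field.

We shall use two Lefschetz theorems, both in characteristic two only.

\begin{theorem}[\cite{pa-pe20}, {\cite[Theorem~1.2]{ka-xi23}}]\label{HL}
Let $\Delta$ be a Gorenstein* complex over $\Z/2$ of dimension $d-1$. Let
$\theta_1,\dots,\theta_d$ be linear forms whose coefficients are independent
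indeterminates, let $\kk$ be the field generated by these indeterminates over
$\Z/2$, and let $\ell$ be the sum of all variables of $\kk[\Delta]$. Then
multiplication by $\ell^{d-2j}$ is an isomorphism between the components of
degrees $j$ and $d-j$ of $\kk[\Delta]/(\theta_1,\dots,\theta_d)$, for all
$j\le d/2$.
\end{theorem}

\begin{theorem}[{\cite[\S3]{a-p-p21}}]\label{twoCM}
If $K$ is doubly Cohen--Macaulay over $\Z/2$ and has dimension $r-1$, then
$h_{i-1}(K)\le h_i(K)$ for $1\le i\le(r+1)/2$.
\end{theorem}

\section{The completed orbit space}\label{completed}

No group action is needed in this section. We let $Q$ be a compact orientable
$(n+1)$-manifold with corners whose boundary is covered by subsets
$Q_1,\dots,Q_m$, each a union of disjoint facets, in such a way that a point
of a codimension-$k$ open face lies in exactly $k$ of them. We define
$Q_\sigma$ and $K$ as before, and assume that $\dim K=r-1$. Choose a
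triangulation of $Q$ in which all $Q_i$ are subcomplexes.

\begin{definition}
The \emph{completion} of $Q$ is the $(n+1)$-dimensional simplicial complex
\[
  \Delta=\{\sigma\sqcup\tau\colon\sigma\in K,\
  \tau\text{ a simplex of }Q_\sigma\text{ or }\tau=\varnothing\}.
\]
\end{definition}

Thus $K$ and $Q$ are full subcomplexes of $\Delta$ on complementary sets of
vertices. More generally, the same is true of $\link_K\sigma$ and $Q_\sigma$
inside $\link_\Delta\sigma$, for every $\sigma\in K$. Fix a field $\kk$ of
coefficients, and write $\tC^*$ for augmented simplicial cochains.

\begin{lemma}\label{links}
Let $\sigma\sqcup\tau$ be a face of $\Delta$.
\begin{itemize}
\item[(1)] If $\tau=\varnothing$, then $\tC^*(\link_\Delta\sigma)$ is the
total complex of the double complex
$\bigoplus_{\sigma\subseteq\rho\in K}\tC^*(Q_\rho)$, in which $\tC^j(Q_\rho)$
has total degree $j+|\rho|-|\sigma|$ and the second differential is the
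alternating sum of restrictions.
\item[(2)] If $\tau\ne\varnothing$, then $\link_\Delta(\sigma\sqcup\tau)$ has
the homology of a sphere of dimension $n+1-|\sigma|-|\tau|$.
\end{itemize}
\end{lemma}
\begin{proof}
The faces of the link are the sets $(\rho\setminus\sigma)\sqcup\tau'$ such
that $\rho\supseteq\sigma$, $\rho\sqcup\tau\in\Delta$ and
$\tau'\in\link_{Q_\rho}\tau$. Grouping them according to $\rho$ gives a double
complex with columns $\tC^*(\link_{Q_\rho}\tau)$. This proves~(1).

For $\tau\ne\varnothing$, put $\rho_0=\{i\colon\tau\subseteq Q_i\}$. The
columns are indexed by $\sigma\subseteq\rho\subseteq\rho_0$. If
$\rho\ne\rho_0$, then $\tau$ lies in the boundary of the manifold $Q_\rho$,
and its link there is acyclic. The simplex $\tau$ does not lie in the boundary
of $Q_{\rho_0}$, so its link there has the homology of a sphere of dimension
$n+1-|\rho_0|-|\tau|$. Shifting by $|\rho_0|-|\sigma|$ gives~(2).
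\end{proof}

Let $N^j$ be the squarefree module with $N^j_\sigma=H^j(Q_\sigma;\kk)$, the
structure maps being restrictions.

\begin{proposition}\label{exterior}
Suppose that $K$ is Cohen--Macaulay over~$\kk$. The following conditions are
equivalent:
\begin{itemize}
\item[(1)] $\Delta$ is Gorenstein* over $\kk$;
\item[(2)] $\tH^j(Q_\sigma;\kk)=0$ for all $\sigma\in K$ and $j\ne2$, and
$N^2$ is Cohen--Macaulay of dimension~$r$.
\end{itemize}
If they hold, then $N^2\cong\omega_K$.
\end{proposition}
\begin{proof}
If the reduced cohomology of every $Q_\rho$, $\rho\in K$, is concentrated in
degree two, then Lemma~\ref{links}(1) gives
\begin{equation}\label{linkcoh}
  \tH^j(\link_\Delta\sigma)\cong H^{j-2+|\sigma|}\bigl(C_\sigma(N^2)\bigr)
  \qquad\text{for }\sigma\in K.
\end{equation}
Note that $j=n+1-|\sigma|$ on the left corresponds to degree $r$ on the right.

Assume (1). Alexander duality in the homology sphere $\link_\Delta\sigma$
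yields
\[
  \tH^j(Q_\sigma)\cong\tH_{n-|\sigma|-j}(\link_K\sigma).
\]
As $K$ is Cohen--Macaulay, the right-hand side vanishes unless
$n-|\sigma|-j=r-1-|\sigma|$, that is, unless $j=2$. The module $N^2$ has
dimension $r$, because $Q_\sigma$ is a closed orientable surface when
$|\sigma|=r$. It is Cohen--Macaulay by~\eqref{linkcoh} and
Lemma~\ref{hochster}. This proves~(2).

Assume (2). Orient $Q$. An ordering of $\sigma\in K$ then orients $Q_\sigma$
as part of an iterated boundary, and this orientation depends on the ordering
in an alternating way. For $\alpha\in H^2(Q_\sigma)$ define the simplicial
chain
\[
  e(\alpha)=\sum_{\sigma\subseteq\rho\in K,\ |\rho|=r}
  \langle\alpha,[Q_\rho]\rangle\,\rho .
\]
If $\sigma\subseteq\rho'\in K$ and $|\rho'|=r-1$, then the coefficient of
$\rho'$ in $\partial e(\alpha)$ is
$\pm\langle\alpha,[\partial Q_{\rho'}]\rangle=0$. So $e$ is a homomorphism of
squarefree modules $N^2\to\omega_K$.

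All the $Q_\sigma$ are connected. Hence $e$ is bijective on the components
with $|\sigma|=r$. Its kernel therefore has dimension less than $r$, and must
vanish because $N^2$ is Cohen--Macaulay. If $|\sigma|=r-1$, then $Q_\sigma$ is
a connected oriented $3$-manifold, and the exact sequence
\[
  H^2(Q_\sigma)\longrightarrow H^2(\partial Q_\sigma)\longrightarrow
  H^3(Q_\sigma,\partial Q_\sigma)\cong\kk
\]
shows that $e$ is onto on this component. So the cokernel of $e$ has
dimension at most $r-2$. If it were non-zero, it would have depth at least
$r-1$, being the quotient of two modules of depth~$r$. Thus $e$ is an
isomorphism. Now~\eqref{linkcoh}, \eqref{duality} and Lemmas~\ref{hochster}
and~\ref{links}(2) show that $\Delta$ is Gorenstein*.
\end{proof}

In particular, condition (1) does not depend on the triangulation of~$Q$.

\section{Actions with cohomology generated in degree two}\label{cohomology}

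\subsection{Equivariant cohomology}
The ring in the next statement is the \emph{topological face ring} of
Yu~\cite{yu24}. With integer coefficients the result is due to Yu when the
free part of $M$ is a trivial bundle, and to Wei~\cite{wei26} in general. We
need field coefficients, and so include a proof; it uses the argument of
Atiyah and Bott~\cite{at-bo83}.

\begin{proposition}\label{topface}
If $M$ is locally standard, then there is a ring isomorphism
\[
  H^*_T(M;\kk)\cong
  \bigoplus_{\sigma\in K}H^*(Q_\sigma;\kk)\otimes v_\sigma\kk[\sigma]
  =\bigoplus_jN^j .
\]
Here two elements of the summands indexed by $\sigma$ and $\rho$ are
multiplied by restricting their coefficients to $Q_{\sigma\cup\rho}$.
\end{proposition}
\begin{proof}
Orient the normal bundles of the $M_i$, and let $u_i\in H^2_T(M)$ be their
Thom classes. The stratum
$M^\circ_\sigma=M_\sigma\setminus\bigcup_{i\notin\sigma}M_i$ has a constant
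isotropy subtorus $T_\sigma$, and its orbit space is the interior of
$Q_\sigma$. The $u_i$ with $i\notin\sigma$ vanish on it, and those with
$i\in\sigma$ restrict to a basis of $H^2(BT_\sigma)$. Choosing a complement to
$T_\sigma$ in $T$, we obtain
\[
  H^*_T(M^\circ_\sigma)=H^*(Q_\sigma)[u_i\colon i\in\sigma].
\]
The equivariant Euler class of the normal bundle of $M_\sigma^\circ$ is
$u_\sigma=\prod_{i\in\sigma}u_i$, which is not a zero divisor in this ring.

Add the strata one at a time, in order of increasing~$|\sigma|$. Each partial
union is open, and by the last remark each Gysin sequence breaks into short
exact sequences. Consequently a class in $H^*_T(M)$ is determined by its
restrictions to the strata; moreover, if it vanishes on all strata preceding
$M_\sigma^\circ$, then its restriction to $M_\sigma^\circ$ is divisible
by~$u_\sigma$.

For $\alpha\in H^*(Q_\sigma)$ and $p\in\kk[\sigma]$ put
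$\Phi(\alpha\otimes v_\sigma p)=p(u)\cdot\iota_!\pi^*\alpha$, where $\iota_!$
is the Gysin map of $M_\sigma\subseteq M$. This class restricts to
$\alpha|_{Q_\rho}\,u_\sigma p(u)$ on $M^\circ_\rho$ if $\sigma\subseteq\rho$,
and to zero otherwise. By the previous paragraph, $\Phi$ is bijective and
multiplicative.
\end{proof}

\subsection{The orbit space criterion}
For a module $N$ over a commutative ring $A$, the \emph{trivial extension}
$A\ltimes N$ is the $A$-algebra $A\oplus N$ in which $N\cdot N=0$.

\begin{theorem}\label{structure}
The ring $H^*(M)$ is generated in degree two if and only if $M$ is locally
standard, the nerve $K$ is doubly Cohen--Macaulay, and the completion $\Delta$
of the orbit space is Gorenstein*. In this case, for every field $\kk$,
\[
  H^*_T(M;\kk)\cong\kk[K]\ltimes\omega_K ,
\]
where the generators of both $\kk[K]$ and $\omega_K$ are placed in degree two,
and
\begin{equation}\label{bettiformula}
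  b_{2i}(M)=h_i(K)+h_{n-i}(K)\qquad\text{for }0\le i\le n.
\end{equation}
\end{theorem}
\begin{proof}
Fix a field $\kk$ and write $R=H^*_T(M;\kk)$.

We begin with the ``only if'' part. Since $H^{odd}(M)=0$, the action is
locally standard by Lemma~\ref{standard}, and $H^*(M)$ is torsion-free by
Poincar\'e duality. The Serre spectral sequence of the Borel fibration
collapses. Hence $R$ is generated in degree two, and it is a finitely
generated free module over $H^*(BT;\kk)$. In particular, $R$ is a
Cohen--Macaulay ring of dimension~$r$. By Proposition~\ref{topface} it is the
finitely generated $S$-module $\bigoplus_jN^j$, so each $N^j$ is either zero
or Cohen--Macaulay of dimension~$r$. The fixed surfaces are spheres, so
$\dim N^j<r$ for $j\ne0,2$. Thus $R=N^0\oplus N^2$ and $N^2\cdot N^2=0$.

The facets $Q_i$ are connected, so the degree-two part of $R$ is spanned by
the $v_i$ and by $N^2_\varnothing=H^2(Q;\kk)$. It follows that the $v_i$
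generate the ring $N^0$. This means that all $Q_\sigma$ are connected and that
$N^0=\kk[K]$; in particular, $K$ is Cohen--Macaulay. By
Proposition~\ref{exterior}, $\Delta$ is Gorenstein* and $N^2\cong\omega_K$.
Finally, $N^2$ is generated by $N^2_\varnothing$ as a $\kk[K]$-module, so $K$
is doubly Cohen--Macaulay.

We have shown that $R\cong\kk[K]\ltimes\omega_K$. Comparing Hilbert series, we
get
\[
  \sum_ib_{2i}(M)\,t^i=h_K(t)+t\cdot t^rh_K(1/t),
\]
which is~\eqref{bettiformula}.

For the ``if'' part, Propositions~\ref{exterior} and~\ref{topface} give
$R\cong\kk[K]\ltimes\omega_K$. This ring is generated in degree two, because
$K$ is doubly Cohen--Macaulay. It is Cohen--Macaulay of dimension $r$ and
finitely generated as a module over $H^*(BT;\kk)$, so it is a free module. The
Eilenberg--Moore spectral sequence then shows that $H^*(M;\kk)$ is a quotient
of $R$, and is therefore generated in degree two. As this holds for every
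field, $H^*(M)$ is torsion-free and generated in degree two.
\end{proof}

\section{Actions with a prescribed nerve}\label{construction}

A \emph{characteristic map} on a pure simplicial complex of dimension $e-1$ is
a map from its vertices to $\Z^e$ which takes every maximal simplex to a
basis. The nerve in Theorem~\ref{structure} has one, given by the circle
subgroups fixing the characteristic submanifolds.

\begin{definition}
A simplicial complex of dimension $e-1$ is \emph{$c$-admissible} if it is
doubly Cohen--Macaulay, has a characteristic map, and is isomorphic to a
subcomplex of the boundary of a simplicial polytope of dimension $e+c$.
\end{definition}

We may always assume that the subcomplex is full. Indeed, stellar subdivisions
preserve polytopality, and we can use them to destroy one by one the faces
which do not belong to the subcomplex but have all their vertices in it.

\begin{theorem}\label{realise}
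Every $3$-admissible complex $K$ of dimension $n-2$ is the nerve of a
$2n$-dimensional $T$-manifold with fixed surfaces whose cohomology is
generated in degree two.
\end{theorem}
\begin{proof}
Embed $K$ as a full subcomplex in the boundary of a simplicial
$(n+2)$-polytope. Write the dual simple polytope as
\[
  P=\{x\in\R^{n+2}\colon a_j(x)\ge0\text{ for }j\in[m]\sqcup J\},
\]
where the $a_j$ are affine functions, one for each facet, and $[m]$ is the
vertex set of~$K$. For $\sigma\subseteq[m]$ let $P_\sigma$ be the face of $P$
on which the $a_i$, $i\in\sigma$, vanish; it is non-empty exactly when
$\sigma\in K$. Put $f=\prod_{j\in J}a_j$. This function is positive in the
relative interior of each non-empty $P_\sigma$. It vanishes at every vertex of
$P$, since a vertex lies on $n+2$ facets and $\dim K=n-2$. Choose
$\varepsilon>0$ which, for all $\sigma\in K$, is less than the maximum of $f$
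on $P_\sigma$ and is a regular value of $f$ on the affine hull of~$P_\sigma$.
Set
\[
  Q_\sigma=\{x\in P_\sigma\colon f(x)=\varepsilon\},\qquad
  W_\sigma=\{x\in P_\sigma\colon f(x)\ge\varepsilon\}.
\]
Then $Q=Q_\varnothing$ is a manifold with corners as in
Section~\ref{completed}, and its nerve is~$K$.

We claim that its completion $\Delta$ is Gorenstein*. Since $\log f$ is
concave, each $W_\sigma$ with $\sigma\in K$ is a convex body of dimension
$n+2-|\sigma|$, and
\[
  \partial W_\sigma=Q_\sigma\cup\bigcup_{i\in[m]\setminus\sigma}
  W_{\sigma\cup i}.
\]
Triangulate $W_\varnothing$ so that all these sets are subcomplexes. As the
$W_\rho$ are acyclic, we may replace each column $\tC^*(Q_\rho)$ in
Lemma~\ref{links}(1) by $C^{*+1}(W_\rho,Q_\rho)$ without changing the total
cohomology. The new double complex is the Mayer--Vietoris resolution of
$C^{*+1}(W_\sigma,\partial W_\sigma)$. Hence
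\[
  \tH^j(\link_\Delta\sigma)\cong H^{j+1}(W_\sigma,\partial W_\sigma),
\]
which is $\kk$ for $j=n+1-|\sigma|$ and zero otherwise. Together with
Lemma~\ref{links}(2) this proves the claim. By Proposition~\ref{exterior}, all
$Q_\sigma$ with $\sigma\in K$ are connected.

It remains to build a manifold over $Q$, which we do as for quasitoric
manifolds, see~\cite[Chapters~6 and~7]{bu-pa15}. Let
\[
  Z=\{(x,z)\in Q\times\C^m\colon|z_i|^2=a_i(x)\text{ for }i\in[m]\}.
\]
This compact set is cut out of the open subset $\{a_j>0,\ j\in J\}$ of
$\R^{n+2}\times\C^m$ by $m+1$ equations, and their differentials are
independent by the choice of~$\varepsilon$. So $Z$ is a closed orientable
smooth manifold of dimension $n+1+m$. The torus $T^m$ acts on it with quotient
$Q$, and the isotropy groups are the coordinate subtori indexed by
$\sigma\in K$. A characteristic map defines an epimorphism $T^m\to T$. Its
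kernel $L$ is a torus meeting these subtori trivially, so $L$ acts freely.

The quotient $M=Z/L$ is a closed connected orientable manifold of dimension
$n+1+r=2n$. It carries an effective locally standard $T$-action with orbit
space $Q$, whose fixed point set consists of the surfaces $Q_\sigma$ with
$|\sigma|=r$. Theorem~\ref{structure} now applies.
\end{proof}

In dimension eight the embedding condition is automatic.

\begin{corollary}
A two-dimensional simplicial complex is the nerve of an $8$-dimensional
$T^3$-manifold with fixed surfaces and cohomology generated in degree two if
and only if it is doubly Cohen--Macaulay and has a characteristic map.
\end{corollary}
\begin{proof}
Any three vertices of a cyclic $6$-polytope span a face, so every
two-dimensional complex is a subcomplex of the boundary of such a polytope.
Apply Theorems~\ref{structure} and~\ref{realise}.
\end{proof}

\begin{lemma}\label{operations}
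Admissible complexes have the following properties.
\begin{itemize}
\item[(1)] A $c$-admissible complex is $(c+1)$-admissible.
\item[(2)] The join of a $c$-admissible and a $c'$-admissible complex is
$(c+c')$-admissible, and its $h$-polynomial is the product of theirs.
\item[(3)] Let $K_1$ and $K_2$ be $3$-admissible of dimension $r-1$, and let
$K$ be obtained by identifying a maximal simplex of $K_1$ with one of~$K_2$.
Then $K$ is $3$-admissible and $h_K(t)=h_{K_1}(t)+h_{K_2}(t)-1$.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), pass to the bipyramid over the polytope. For (2), take the free sum
of the polytopes and the direct sum of the characteristic maps, and recall
that the face ring of a join is the tensor product of the face rings.

For (3), let $\sigma$ be the common simplex. The exact sequence
\[
  0\to\kk[K]\to\kk[K_1]\oplus\kk[K_2]\to\kk[\sigma]\to0
\]
gives the formula for $h_K$ and shows that $K$ is Cohen--Macaulay. After a
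vertex is deleted, the middle term still has depth $r$ and the last term has
depth at least $r-1$. So $K$ is doubly Cohen--Macaulay. The characteristic
maps agree on $\sigma$ after composing one of them with an automorphism
of~$\Z^r$. Finally, embed each $K_i$ as a full subcomplex in the boundary of a
simplicial $(r+3)$-polytope, and choose a facet of that polytope
containing~$\sigma$. By fullness, the three remaining vertices of the facet
are not in~$K_i$. The connected sum of the two polytopes along these facets is
a simplicial polytope whose boundary contains~$K$.
\end{proof}

\begin{example}\label{blocks}
We shall use the following building blocks.

(a) The boundary $\partial\Delta^a$ of an $a$-simplex is $0$-admissible, with
characteristic vectors $e_1,\dots,e_a,e_1+\dots+e_a$. So is the boundary
$C_{2s}$ of a $2s$-gon, $s\ge2$, with the vectors $e_1$ and $e_2$ alternating.
Their $h$-polynomials are $1+t+\dots+t^a$ and $1+(2s-2)t+t^2$.

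(b) The complex $E_q$ consisting of $q+1$ points, $q\ge1$, lies in the
boundary of a polygon and is $1$-admissible. Its $h$-polynomial is $1+qt$.

(c) Let $B$ be a join of even polygons and $0$-spheres, of dimension
$d-1\ge1$, and let $B'$ be its $(d-2)$-skeleton. Since $B$ is doubly
Cohen--Macaulay and skeleta of Cohen--Macaulay complexes are Cohen--Macaulay,
$B'$ is doubly Cohen--Macaulay. Colour the vertices of $B$ properly with $d$
colours, and send the colours to $e_1,\dots,e_{d-1},e_1+\dots+e_{d-1}$. Any
$d-1$ of these vectors form a basis, so $B'$ is $1$-admissible. The usual
formula for the $h$-vector of a skeleton reads
\begin{equation}\label{skeleton}
  h_j(B')=h_0(B)+\dots+h_j(B)\qquad\text{for }j\le d-1.
\end{equation}
\end{example}

\begin{example}\label{eight}
The complex $E_q*E_q*E_q$ is $3$-admissible. It gives an $8$-manifold with a
$T^3$-action, with cohomology generated in degree two and even Betti numbers
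\[
  (1,\ q^3+3q,\ 6q^2,\ q^3+3q,\ 1).
\]
For $q=6$ this is $(1,234,216,234,1)$. Stanley's sequence $(1,13,12,13,1)$
would correspond to the $2$-skeleton of a $5$-simplex, but that complex has no
characteristic map.
\end{example}

\section{Betti numbers}\label{betti}

\subsection{Prescribing the differences}
Assume that $n\ge4$, and put $k=\lfloor n/2\rfloor$. For a $3$-admissible
complex $K$ of dimension $n-2$ write
\[
  b_{2i}(K)=h_i(K)+h_{n-i}(K),\qquad
  g(K)=\bigl(b_{2i}(K)-b_{2i-2}(K)\bigr)_{2\le i\le k}\in\Z^{k-1}.
\]

\begin{theorem}\label{arbitrary}
For any integers $g_2,\dots,g_k$ there is a $2n$-dimensional $T$-manifold with
fixed surfaces whose cohomology is generated in degree two and which satisfies
$b_{2i}-b_{2i-2}=g_i$ for $2\le i\le k$.
\end{theorem}
\begin{proof}
Let $\Gamma\subseteq\Z^{k-1}$ be the set of all vectors $g(K)$. By
Theorem~\ref{realise} and~\eqref{bettiformula} it suffices to show that
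$\Gamma=\Z^{k-1}$. The vector $g(K)$ is a linear function of
$h_1(K),\dots,h_{n-1}(K)$, so $\Gamma$ is closed under addition by
Lemma~\ref{operations}(3).

\smallskip
\noindent{\bf Claim.} The convex cone spanned by $\Gamma$ is $\R^{k-1}$.
\smallskip

\noindent
Take $B$ as in Example~\ref{blocks}(c), with $d=n-2$, and put
\[
  w(B)=\bigl(h_{i-1}(B)-h_{i-2}(B)\bigr)_{2\le i\le k}.
\]
The complexes
\[
  K^+=E_q*B,\qquad K^-=E_q*E_q*B'
\]
are $3$-admissible of dimension $n-2$. Let $q\to\infty$ with $B$ fixed. Using
the symmetry $h_j(B)=h_{d-j}(B)$, we find for $1\le i\le n-1$ that
\[
  b_{2i}(K^+)=q\bigl(h_{i-1}(B)+h_{n-i-1}(B)\bigr)+O(1)
  =2q\,h_{i-1}(B)+O(1),
\]
and, by~\eqref{skeleton},
\begin{align}
  b_{2i}(K^-)&=q^2\Bigl(\sum_{j\le i-2}h_j(B)+\sum_{j\le d-i}h_j(B)\Bigr)
  +O(q)\notag\\
  &=q^2\bigl(h_B(1)-h_{i-1}(B)\bigr)+O(q).\label{negative}
\end{align}
Therefore $g(K^+)/(2q)\to w(B)$ and $g(K^-)/q^2\to-w(B)$. So the closure of
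the cone contains the linear span of all the vectors~$w(B)$.

Now let $1\le j\le k-1$, and let $B$ be the join of $j$ copies of $C_{2s}$ and
$d-2j$ zero-spheres. As $s\to\infty$ we have
$h_B(t)/(2s)^j\to t^j(1+t)^{d-2j}$. Hence $w(B)/(2s)^j$ tends to a vector
whose first non-zero coordinate has index $i=j+1$. These $k-1$ limit vectors
are linearly independent, so the $w(B)$ span $\R^{k-1}$. A dense convex subset
of $\R^{k-1}$ is the whole space, and the claim follows.

\smallskip
For a non-zero $x\in\Gamma$, the claim shows that $-x$ is a non-negative
combination of elements of $\Gamma$, and the coefficients may be taken
rational. So $-cx\in\Gamma$ for some integer $c\ge1$, and then
$-x=(c-1)x-cx\in\Gamma$. Thus $\Gamma$ is a subgroup of~$\Z^{k-1}$.

Finally, for $1\le a\le k-1$ consider
$K=\partial\Delta^a*\partial\Delta^{r-a}$. Here
\[
  (1-t)\sum_ib_{2i}(K)\,t^i=(1+t)(1+t+\dots+t^a)(1-t^{n-a}),
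\]
and $n-a>k$. So the last non-zero coordinate of $g(K)$ has index $a+1$ and
equals~$1$. These $k-1$ vectors form a basis of $\Z^{k-1}$, which completes
the proof.
\end{proof}

\begin{remark}
Suppose that one of the $g_i$ is negative. Then no closed smooth manifold with
the same cohomology ring has an effective smooth $T^n$-action. Indeed, the
Euler characteristic is positive, so such an action would have a fixed point,
and~\eqref{unimodal} would hold by \cite[\S7.2 and Lemma~8.2]{ma-pa06} and
Theorem~\ref{HL}.
\end{remark}

\subsection{Inequalities below the middle degree}
The Lefschetz property of a sphere bounds the face numbers of its
subcomplexes. This is the principle behind the Gr\"unbaum--Kalai--Sarkaria
inequality, see~\cite{adip18}. We apply it to the Cohen--Macaulay subcomplex
$K\subset\Delta$, with the help of a standard growth estimate.

\begin{lemma}\label{growth}
Let $A$ be a finitely generated graded module over $\kk[y_1,\dots,y_4]$, where
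$\deg y_l=1$, generated in degrees at most~$s$. Then
\[
  (e+1)\dim A_{s+e+1}\le(e+4)\dim A_{s+e}\qquad\text{for }e\ge0.
\]
\end{lemma}
\begin{proof}
The submodule $A_{\ge s}$ is generated by $A_s$. Passing to an initial module,
we reduce to the case where it is a direct sum of quotients of
$\kk[y_1,\dots,y_4]$ by monomial ideals, each generated in degree~$s$. It is
enough to consider one summand. Let each non-zero monomial $y^a$ of degree
$e+1$ pass the weight $a_l$ to the non-zero monomial $y^a/y_l$, for every $l$
with $a_l>0$. It passes on a total weight of $e+1$. A monomial $y^b$ of degree
$e$ receives at most $\sum_l(b_l+1)=e+4$.
\end{proof}

\begin{theorem}\label{inequality}
Suppose that $H^*(M)$ is generated in degree two, and put $p=\lceil
n/2\rceil$. Then
\[
  (p-i)\,b_{2i-2}(M)\le(p-i+3)\,b_{2i}(M)\qquad\text{for }1\le i<n/2.
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{structure} we may apply Theorem~\ref{HL} to $\Delta$, with
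$d=n+2=r+3$. It implies that $\kk[\Delta]/(\theta_1,\dots,\theta_d,\ell)$
vanishes in degrees greater than $s=\lfloor d/2\rfloor=\lfloor n/2\rfloor+1$.
The same is true of its quotient $\kk[K]/(\theta_1,\dots,\theta_d,\ell)$.

The forms $\theta_1,\dots,\theta_r$ have indeterminate coefficients, so they
form a system of parameters of the Cohen--Macaulay ring $\kk[K]$. Hence
$A=\kk[K]/(\theta_1,\dots,\theta_r)$ satisfies $\dim A_j=h_j(K)$. By the
previous paragraph, $A$ is generated in degrees at most $s$ as a module over
the polynomial ring on the four forms
$\theta_{r+1},\theta_{r+2},\theta_{r+3},\ell$. Apply Lemma~\ref{growth} with
$e=p-i-1\ge0$, so that $s+e=n-i$. We get
\begin{equation}\label{upper}
  (p-i)\,h_{n-i+1}(K)\le(p-i+3)\,h_{n-i}(K).
\end{equation}
We also have $h_{i-1}(K)\le h_i(K)$ by Theorem~\ref{twoCM}. The result now
follows from~\eqref{bettiformula}.
\end{proof}

\begin{remark}
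For $n\ge5$ and large $q$, the join of $n-1$ copies of $E_q$
violates~\eqref{upper} with $i=2$. So beyond dimension eight a doubly
Cohen--Macaulay complex with a characteristic map need not occur as a nerve in
Theorem~\ref{structure}.

For odd $n\ge5$ the last inequality of Theorem~\ref{inequality} is
$b_{n-1}\ge b_{n-3}/4$. Taking for $B$ in~\eqref{negative} the join of a
$0$-sphere and $(n-3)/2$ large even polygons, we can make $b_{n-1}/b_{n-3}$
arbitrarily close to~$1/2$. So the best constant lies between $1/4$ and~$1/2$.
\end{remark}

\subsection{The middle degree}
Let $n=2k$. If the cohomology of a closed orientable $2n$-manifold is
generated in degree two, then Poincar\'e duality and Macaulay's
theorem~\cite[\S4.2]{br-he98} give
\[
  b_{n-2}=b_{n+2}\le c\,b_n^{(k+1)/k},
\]
with a constant $c$ depending only on~$n$. Our last statement shows that an
action of complexity one cannot improve the exponent.

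\begin{proposition}\label{middle}
Let $n=2k\ge4$. For every $q\ge2$ there is a $2n$-dimensional $T$-manifold
with fixed surfaces whose cohomology is generated in degree two, such that
$b_{n-2}\ge q^{k+1}$ and $b_n=O(q^k)$ as $q\to\infty$.
\end{proposition}
\begin{proof}
Let $K$ be the join of three copies of $E_q$ and $k-2$ copies of $C_{2q}$. It
is $3$-admissible of dimension $n-2$, and
\[
  h_K(t)=(1+qt)^3\bigl(1+(2q-2)t+t^2\bigr)^{k-2}.
\]
The manifold provided by Theorem~\ref{realise} has $b_n=2h_k(K)=O(q^k)$ and
$b_{n-2}\ge h_{k+1}(K)\ge q^{k+1}$.
\end{proof}

\end{document}
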